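\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Xt}{\widetilde X}
\newcommand{\hpsi}{\widehat\psi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[Number variance on random covers]{An elementary proof of GOE and GUE statistics on random covers of a negatively curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

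\begin{document}

\begin{abstract}
Let $X$ be a closed orientable surface of variable negative curvature. Moy proved that, on random covers of $X$ of large degree, local energy averages of the variance of the smoothed eigenvalue counting function converge at high energy to the GOE or GUE value. We give a shorter and more elementary proof. The theory of Pollicott--Ruelle resonances is replaced by a direct argument, in which $X$ is cut along one simple closed geodesic and closed geodesics become cyclic words. We also obtain quadratic convergence on shorter energy intervals.

One assertion of the original theorem, that the variance comes arbitrarily close to zero, is proved here only under a generic condition on the length spectrum. We show that the original argument needs the same condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on quantum chaos}
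Bohigas, Giannoni and Schmit \cite{BGS} conjectured that the high energy levels of a typical chaotic system fluctuate like the eigenvalues of a large Gaussian matrix. The relevant ensemble is orthogonal (GOE) in the presence of time reversal symmetry, and unitary (GUE) in its absence. Berry \cite{Berry} explained this prediction for the number variance in three steps. One expands the counting function over periodic orbits, keeps only the diagonal terms of its square, and evaluates them by the sum rule of Hannay and Ozorio de Almeida \cite{HO}. For an individual surface the second step remains unjustified, and arithmetic surfaces violate the prediction \cite{LS}.

\subsection{Random covers and their spectral statistics}
Averaging over a family of surfaces can make the diagonal approximation exact. Rudnick \cite{Rudnick} showed this for Weil--Petersson random surfaces, and Naud \cite{Naud} for random covers of a hyperbolic surface. Moy \cite{Moy} extended Naud's result to variable curvature. His is the only proof of that extension known to us.

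Let $X=\Gamma\backslash\Xt$ be a closed, connected surface with a smooth metric of negative curvature. We take $X$ orientable, since this is the setting of the results on random permutations used both in \cite{Moy} and here. A uniformly random homomorphism $\phi_n:\Gamma\to\mathfrak S_n$ defines a cover $X_n=\Gamma\backslash(\Xt\times\{1,\dots,n\})$. Fix a character $\rho:\Gamma\to\mathrm U(1)$, and let $\lambda_j^2$, with $\lambda_j\ge0$, be the eigenvalues of the Laplacian on $X_n$ twisted by $\rho$. Fix a real even function $\psi$ with $\hpsi\in C_c^\infty(\R)$, and put
\[
N_n(\lambda,L)=\sum_j\big[\psi(L(\lambda-\lambda_j))+\psi(L(\lambda+\lambda_j))\big],\qquad
\Sigma_n^2(\lambda,L)=\operatorname{Var}N_n(\lambda,L).
\]

\subsection{Main result}

\begin{defi}[The random matrix variance]
Put $\delta_\chi=1$ if the character $\chi$ is trivial, and $\delta_\chi=0$ otherwise. Define a measure $m$ on $\R_+$ and its mass by
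\[
\dd m(t)=2(1+\delta_{\rho^2})\,t\,\hpsi(t)^2\,\dd t,\qquad \Sigma_*^2=m(\R_+).
\]
Thus $\Sigma_*^2$ is $\Sigma^2_{\rm GOE}(\psi)$ if $\rho^2=1$, and $\Sigma^2_{\rm GUE}(\psi)$ if $\rho^2\ne1$. We also put $\Sigma_-^2=\inf_{\tau\in\R}\int(1+\cos2\tau t)\,\dd m(t)$.
\end{defi}

\begin{defi}[Parity condition]
The surface $X$ satisfies the \emph{parity condition} if $\sum k_i$ is even for every relation $\sum k_i\ell(\gamma_i)=0$, with integer coefficients, between lengths of primitive closed geodesics.
\end{defi}

\begin{thm}\label{main}
Let $X$, $\rho$ and $\psi$ be as above.
\begin{enumerate}[\normalfont(i)]
\item \textbf{The large degree limit.} For all $\lambda,L>0$, the variance $\Sigma_n^2(\lambda,L)$ has a finite limit $\Sigma^2(\lambda,L)$ as $n\to\infty$.
\end{enumerate}
Suppose that $\operatorname{supp}\hpsi\subset[-1,1]$. There is $c_0>0$, depending only on $X$, such that the following hold in the regime $1\ll L(\lambda)\le c_0\log\lambda$.
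\begin{enumerate}[\normalfont(i)]
\setcounter{enumi}{1}
\item \textbf{Oscillations.} We have $0\le\Sigma^2(\lambda,L)\le2\Sigma_*^2+\OO(L^{-2})$. For a suitable function $L$ in this regime, every point of $[\Sigma_-^2,2\Sigma_*^2]$ is a limit point of $\Sigma^2(\lambda,L(\lambda))$ as $\lambda\to\infty$. Here $\Sigma_-^2<\Sigma_*^2$ unless $\psi=0$. Under the parity condition, the same holds for the whole interval $[0,2\Sigma_*^2]$.
\item \textbf{Convergence in mean.} If $\Lambda(\lambda)\gg L(\lambda)^{-1}$, then
\[
\lim_{\lambda\to\infty}\frac1\Lambda\int_\lambda^{\lambda+\Lambda}\Sigma^2(\mu,L(\lambda))\,\dd\mu=\Sigma_*^2 .
\]
\item \textbf{Convergence in quadratic mean.} Under the same hypothesis,
\[
\lim_{\lambda\to\infty}\frac1\Lambda\int_\lambda^{\lambda+\Lambda}\big|\Sigma^2(\mu,L(\lambda))-\Sigma_*^2\big|^2\,\dd\mu=0 .
\]
\end{enumerate}
\end{thm}

This is the main theorem of \cite{Moy}, with two differences.
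\begin{itemize}
\item Item (iv) is stronger, since \cite{Moy} requires $\Lambda\gg1$.
\item Item (ii) is weaker in one respect. In \cite{Moy} the limit point $0$ is asserted for every $X$, whereas we reach it only under the parity condition. The argument given there in fact works only under this condition, which holds for generic metrics but not for all (Remark \ref{gap}). We neither prove nor disprove the assertion for the remaining metrics.
\end{itemize}

\subsection{Outline of the proof}
We follow Berry's three steps, as Naud and Moy do. Besides textbook geometry and functional analysis, we quote two results: the covariances of fixed points of random permutations (Proposition \ref{cov}) and the Hadamard parametrix (Proposition \ref{had}). Both are also used in \cite{Moy}.

\subsubsection{The sum rule}
This is the main simplification. Moy derives the sum rule from the local trace formula of Jin and Zworski \cite{JZ}. That route involves anisotropic Sobolev spaces, bounds on the number of resonances, and the regularity of resonant states. We observe that the sum rule, with its error term, depends only on the behaviour of one Dirichlet series near $s=0$, and we determine that behaviour directly.

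After cutting $X$ along a separating simple closed geodesic, the closed geodesics that cross the cut are exactly the cyclic words in a countable alphabet, with no forbidden transitions. Polar coordinates show that the words of $n$ letters have total weight comparable to $1$. A contraction estimate then gives the pole at $s=0$.

The existence of such a pole is classical, through Markov partitions \cite{PP}. Our proof needs none, but its ingredients have precedents. Dal'bo \cite{Dalbo} and Chaubet \cite{Chaubet} count closed geodesics by cutting along a simple one, and Dal'bo and Peign\'e \cite{DP} code them with countable alphabets. The weights are those of \cite{PPS}. The operator estimates go back to Doeblin and Fortet and to Ruelle \cite{Ruelle}; see also \cite{PP}.

\subsubsection{The trace}
The identity term is not random, so we never evaluate it. We integrate in time first and then handle only smooth kernels. What remains is a one-dimensional oscillatory integral, computed as in \cite{CdV,Donnelly,JPT,Moy}.

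\subsubsection{The energy averages}
Up to a small error, $\Sigma^2-\Sigma_*^2$ is the cosine transform of a measure that converges to $m$. Since $m$ has no atoms, Wiener's classical argument gives (iv), and (iii) follows. No separate estimate on clusters of lengths is needed.

\subsection{Notations}
We normalize $\hpsi$ by $\psi(x)=\int\e^{\ii xt}\hpsi(t)\,\dd t$. We write $f\ll g$ if $f/g\to0$, $f\lesssim g$ if $f=\OO(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The letter $C$ denotes constants depending only on $X$. Implied constants may also depend on the fixed characters and test functions.

The curvature is at most $-\kappa^2<0$, and $\ell_0$ is the length of the shortest closed geodesic. Let $\mathcal G$ be the set of oriented closed geodesics, identified with the nontrivial conjugacy classes of $\Gamma$, and $\mathcal P$ the set of primitive ones. The length and primitive length of $\gamma$ are $\ell(\gamma)$ and $\ell^\sharp(\gamma)$. By volume growth, $\OO(\e^{CL})$ closed geodesics have length at most $L$.

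Let $J(x,y)$ be the value at $y$ of the solution of the Jacobi equation along $[x,y]$ with initial data $(0,1)$. In polar coordinates at $x$, the area element is $J(x,y)\,\dd r\,\dd\vartheta$. Let $u\ge\kappa$ be the unstable solution of the Riccati equation. It is a H\"older function on the unit tangent bundle, and $\exp\int u$ solves the Jacobi equation along every geodesic \cite{KH}. With $\ell_u(\gamma)=\int_\gamma u$, the linearized Poincar\'e map $P_\gamma$ satisfies
\begin{equation}\label{det}
|I-P_\gamma|:=|\det(I-P_\gamma)|=\operatorname{Tr}P_\gamma-2=\e^{\ell_u(\gamma)}\big(1-\e^{-\ell_u(\gamma)}\big)^2 .
\end{equation}

\subsection{Organization of the paper}
In \S\ref{s:covers} we let $n\to\infty$ and prove (i). In \S\ref{s:orbit} we compute the contribution of one closed geodesic. The sum rule is proved in \S\ref{s:sum}, and items (ii)--(iv) in \S\ref{s:end}.

\section{Twisted Laplacians on random covers}\label{s:covers}

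This section follows \cite{Naud}. We have $N_n=\sum_jf(\lambda_j)$, where
\begin{equation}\label{f}
f(\xi)=\frac4L\int_0^\infty\cos(\lambda t)\,\hpsi(t/L)\cos(t\xi)\,\dd t .
\end{equation}
Let $K(x,y)$ be the kernel of $f(\sqrt\Delta)$ on $\Xt$. It is smooth, real, symmetric and $\Gamma$-invariant. By finite propagation speed it vanishes when $d(x,y)$ is large, and for $d(x,y)>L$ if $\operatorname{supp}\hpsi\subset[-1,1]$.

The twisted Laplacian of $X_n$ acts on functions $\Xt\to\mathbf C^n$ that are equivariant under $\rho\otimes\phi_n$. Let $F_n(g)$ be the number of fixed points of $\phi_n(g)$, and let $\mathcal F$ be a fundamental domain for $\Gamma$. Taking the trace and grouping by conjugacy classes gives
\begin{align*}
N_n&=\sum_{g\in\Gamma}\rho(g)F_n(g)\int_{\mathcal F}K(x,gx)\,\dd x
=n\int_{\mathcal F}K(x,x)\,\dd x+\sum_{\gamma\in\mathcal G}\rho(\gamma)F_n(\gamma)I(\gamma),\\
I(\gamma)&:=\int_{\Gamma_\gamma\backslash\Xt}K(x,\gamma x)\,\dd x,
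\end{align*}
where $\Gamma_\gamma$ is the centralizer of $\gamma$. The numbers $I(\gamma)=I(\gamma^{-1})$ are real and independent of $n$, and only finitely many are nonzero. The following result comes from the work of Magee--Puder \cite{MP} and Puder--Zimhoni \cite{PZ}.

\begin{prop}[{\cite[Proposition 3.1]{Naud}}]\label{cov}
Let $\gamma,\gamma'\in\mathcal P$ and $k,k'\ge1$. As $n\to\infty$, the covariance of $F_n(\gamma^k)$ and $F_n(\gamma'^{k'})$ tends to $\mathcal V(k,k')=\sum_{d\mid\gcd(k,k')}d$ if $\gamma'=\gamma^{\pm1}$, and to $0$ otherwise.
\end{prop}

Pairing each geodesic with its inverse, we obtain item (i), with the finite sum
\begin{equation}\label{limit}
\Sigma^2(\lambda,L)=2\sum_{\gamma\in\mathcal P}\sum_{k,k'\ge1}\mathcal V(k,k')\,\re\rho(\gamma^k)\,\re\rho(\gamma^{k'})\,I(\gamma^k)I(\gamma^{k'}).
\end{equation}

\section{The contribution of a closed geodesic}\label{s:orbit}

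From now on $\operatorname{supp}\hpsi\subset[-1,1]$, so that $I(\gamma)=0$ for $\ell(\gamma)>L$.

\begin{prop}\label{orbit}
Uniformly for $\lambda,L\ge1$ and $\gamma\in\mathcal G$ with $\ell=\ell(\gamma)\le L$,
\[
I(\gamma)=\frac2L\,\frac{\ell^\sharp(\gamma)\cos(\lambda\ell)\,\hpsi(\ell/L)}{|I-P_\gamma|^{1/2}}+\OO(\lambda^{-1/10}\e^{CL}).
\]
\end{prop}

\subsection{The kernel}
We use the Hadamard parametrix with B\'erard's bounds.

\begin{prop}[{\cite{Berard}; see also \cite[Chapters 2 and 3]{Sogge}}]\label{had}
For a fixed large $N$, and for $t>0$ and $d=d(x,y)>0$, the wave kernel of $\Xt$ is
\[
\cos(t\sqrt\Delta)(x,y)=\sum_{k=0}^Nv_k(x,y)\,t\,(t^2-d^2)_+^{k-3/2}+R(t,x,y).
\]
Here $v_0=-\frac1{2\pi}(d/J)^{1/2}$ and $|v_k|\le C\e^{Cd}$. The remainder is $C^1$, vanishes for $t<d$, and satisfies $|R|+|\partial_tR|\le C\e^{Ct}$.
\end{prop}

Insert this expansion in \eqref{f}, for $\ell_0\le d\le L$. For $\beta\in C_c^\infty(\R)$ we have
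\[
\int\e^{\ii\lambda t}(t-d)_+^{-3/2}\beta(t)\,\dd t=-2\sqrt{\pi\lambda}\;\e^{\ii(\lambda d-\pi/4)}\beta(d)+\OO(\lambda^{-1/2}),
\]
and the same integral with an exponent at least $-1/2$ is $\OO(\lambda^{-1/2})$. The constants are controlled by the support and finitely many derivatives of $\beta$. One integration by parts handles $R$. Hence
\begin{equation}\label{kernel}
K(x,y)=\frac1L\Big(\frac{2\lambda}{\pi J(x,y)}\Big)^{1/2}\hpsi(d/L)\cos(\lambda d-\pi/4)+\OO(\lambda^{-1/2}\e^{CL}).
\end{equation}

\subsection{Proof of Proposition \ref{orbit}}
Take Fermi coordinates $(s,r)\in(\R/\ell^\sharp\mathbf Z)\times\R$ along the axis of $\gamma$. The area element is $A\,\dd s\,\dd r$, with $A(s,0)=1$ and $A\ge\cosh\kappa r$. Fix $s$, let $x_r$ be the point $(s,r)$, and put $\varphi(r)=d(x_r,\gamma x_r)$.

If $\varphi(r)\le L\le|r|$, the segment $[x_r,\gamma x_r]$ stays at distance at least $|r|-L$ from the axis and projects onto an arc of length $\ell$. So $\ell_0\cosh\kappa(|r|-L)\le L$, and the integrand is supported in $|r|\le CL$. In this range $\varphi$, $A$, $J(x_r,\gamma x_r)^{-1/2}$ and their first three derivatives are $\OO(\e^{CL})$. Indeed, Gronwall's lemma bounds the derivatives of the exponential map, and its differential does not decrease lengths. In particular, the error in \eqref{kernel} contributes $\OO(\lambda^{-1/2}\e^{CL})$.

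The function $\varphi$ is convex, being the distance between two geodesics, and its minimum is $\varphi(0)=\ell$. By the second variation formula, $\varphi''(0)=Y'(\ell)-Y'(0)$, where $Y$ is the Jacobi field with $Y(0)=Y(\ell)=1$. The matrix $P_\gamma$ sends $(Y(0),Y'(0))$ to $(Y(\ell),Y'(\ell))$. It has determinant $1$ and upper right entry $J_0=J(x_0,\gamma x_0)$. Solving for $Y'(0)$ and $Y'(\ell)$ gives
\[
\varphi''(0)=(\operatorname{Tr}P_\gamma-2)/J_0=|I-P_\gamma|/J_0\gtrsim\e^{-CL}.
\]
For the amplitude $\beta=AJ^{-1/2}\hpsi(\varphi/L)$, we claim that
\[
\int\e^{\ii\lambda\varphi}\beta\,\dd r=\Big(\frac{2\pi}{\lambda\varphi''(0)}\Big)^{1/2}\e^{\ii(\lambda\ell+\pi/4)}\beta(0)+\OO(\lambda^{-3/5}\e^{CL}).
\]
We may assume that $\lambda\ge\e^{C'L}$ with $C'$ large, since otherwise the claim is trivial. Put $\eta=\lambda^{-2/5}$. On $|r|\le\eta$, replacing $\varphi$ by its quadratic Taylor polynomial and $\beta$ by $\beta(0)$ costs $\OO((\lambda\eta^4+\eta^2)\e^{CL})$. On $|r|\ge\eta$, the derivative $\varphi'$ is monotone and $|\varphi'|\ge\varphi''(0)\eta/2$. One integration by parts bounds this part, and the tail of the Fresnel integral, by $\OO((\lambda\eta)^{-1}\e^{CL})$. This proves the claim.

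Combine the claim with \eqref{kernel}. The factors $J_0$ cancel, and integrating over $s$ gives the proposition. \qed

\section{Equidistribution of closed geodesics}\label{s:sum}

Fix a character $\chi:\Gamma\to\mathrm U(1)$. The covers play no role in this section.

\begin{thm}[Sum rule]\label{sumrule}
If $\varphi\in C_c^\infty(\R)$ and $\varphi(0)=0$, then as $L\to\infty$,
\[
\sum_{\gamma\in\mathcal P}\chi(\gamma)\frac{\ell(\gamma)\,\varphi(\ell(\gamma)/L)}{|I-P_\gamma|}=\delta_\chi L\int_0^\infty\varphi(t)\,\dd t+\OO(L^{-1}).
\]
\end{thm}

It will follow in a few lines from the next statement.

\begin{prop}\label{pole}
The series $D_\chi(s)=\sum_{\gamma\in\mathcal P}\chi(\gamma)\ell(\gamma)\e^{-s\ell(\gamma)}|I-P_\gamma|^{-1}$ converges absolutely for $\re s>0$, and $D_\chi(s)-\delta_\chi/s$ extends holomorphically to a disc around $0$.
\end{prop}

\subsection{Closed geodesics as cyclic words}
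Choose a simple closed geodesic that separates $X$. We call its lifts \emph{walls}. They are disjoint lines at mutual distance at least $d_0>0$, and they cut $\Xt$ into convex regions. Fix a wall $W$, a point $o\in W$, and a generator $c$ of the stabilizer $\Gamma_0$ of $W$. Let $\Omega_1,\Omega_2$ be the closed regions adjacent to $W$. The stabilizer $\Gamma_i$ of $\Omega_i$ acts cocompactly on $\Omega_i$ and transitively on its walls. Together, $\Gamma_1$ and $\Gamma_2$ generate $\Gamma$.

Let $H$ be the closed half-plane bounded by $W$ that contains $\Omega_2$. Every wall bounds exactly one translate of $H$. A geodesic crosses the wall \emph{positively} if it enters that translate. Along any geodesic, positive and negative crossings alternate.

Put $S=\{g\in\Gamma:gH\subsetneq H\}$. An element $a\in S$ is a \emph{letter} if
\begin{itemize}
\item no translate of $H$ lies strictly between $aH$ and $H$, and
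\item the common perpendicular of $W$ and $aW$ meets $W$ in $[o,co)$.
\end{itemize}
Let $\A$ be the set of letters. Both conditions depend only on $aH$, so $\A\Gamma_0=\A$. A \emph{word} is a product of letters, and we identify $\A^n$ with the set of words of $n$ letters.

\begin{lem}\label{code}
\begin{enumerate}[\normalfont(a)]
\item Every $g\in S$ is uniquely of the form $c^ka_1\cdots a_n$, with $k\in\mathbf Z$, $n\ge1$ and $a_j\in\A$.
\item Every nonempty word represents a closed geodesic that crosses the cut. Such a geodesic $\gamma$, with $n$ positive crossings, is represented by exactly $n\ell^\sharp(\gamma)/\ell(\gamma)$ words, all in $\A^n$.
\item There is $R$ such that $[o,vwo]$ passes within $R$ of $vo$, for all words $v,w$. Moreover $d(o,wo)\ge nd_0$ for $w\in\A^n$.
\item If $\chi\ne1$, then $\chi$ is not constant on $\A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since walls are disjoint, the translates of $H$ between $H$ and $gH$ form a finite chain $H=g_0H\supsetneq g_1H\supsetneq\dots\supsetneq g_nH$, with $g_n=g$. For $j<n$, the element $g_j$ is determined up to right multiplication by $\Gamma_0$. For $j=n,\dots,1$ in turn, exactly one choice of $g_{j-1}$ makes $a_j=g_{j-1}^{-1}g_j$ a letter. Finally $g_0\in\Gamma_0$. Any factorization of the stated form produces this same chain, so it is unique.

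(b) An element $g$ lies in $S$ if and only if its axis crosses $W$ positively. Indeed, such an axis later crosses $gW$ positively, so $gH\subsetneq H$. Conversely, if $g\in S$, the points $g^ko$ go deep into $H$ as $k\to+\infty$ and deep into its complement as $k\to-\infty$, at a constant distance from the axis. The integer $n$ in (a) is then the number of positive crossings in one period.

It follows that the elements of $S$ in the class $\gamma$, up to conjugation by $\Gamma_0$, correspond to the $n\ell^\sharp/\ell$ positive crossings of the underlying primitive geodesic. By (a) and $\A\Gamma_0=\A$, each $\Gamma_0$-conjugacy class in $S$ contains exactly one word.

(c) Suppose that $w$ begins with the letter $a$. The convex set $aH$ is at distance at least $d_0$ from $W$, so its projection to $W$ has bounded diameter. Hence the projection $p$ of $wo$ is at bounded distance from $o$. The segment $[v^{-1}o,wo]$ meets $W$ at some point $q$. The triangle $(q,p,wo)$ has a right angle at $p$, so $[q,wo]$ passes at bounded distance from $p$. Translating by $v$ gives the first claim. The second holds because $[o,wo]$ meets $n+1$ walls.

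(d) Suppose that $\chi$ is constant on $\A$. Then $\chi(c)=1$, since $\A\Gamma_0=\A$. Let $g_i\in\Gamma_i\setminus\Gamma_0$. The only wall between $W$ and $g_2g_1W$ is $g_2W$, which is crossed negatively, so $g_2g_1\in\Gamma_0\A$. Thus $\chi(g_2)\chi(g_1)$ does not depend on $g_1,g_2$. Replacing $g_i$ by $g_i^2$, which is also outside $\Gamma_0$, gives $\chi(g_i)=1$. So $\chi=1$.
\end{proof}

\subsection{The total weight of the words}
For $F\in\{1,u\}$, let $\int_x^yF$ be the integral of $F$ along the oriented segment $[x,y]$. We use two standard consequences of the exponential convergence of geodesics.
\begin{enumerate}[(G1)]
\item There is $\alpha>0$ such that moving $x$ or $y$ by a distance $r\le R$ changes $\int_x^yF$ by $\OO_R(r^\alpha)$; see \cite[Lemma 3.2]{PPS}.
\item A segment passing within $R$ of both $x$ and $y$ passes within $\OO_R(\e^{-\kappa d(x,y)/2})$ of the midpoint of $[x,y]$.
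\end{enumerate}
For $g\in\Gamma$ and $|\sigma|\le1$, put
\[
|g|_F=\int_o^{go}F,\qquad |g|=|g|_1,\qquad e_\sigma(g)=\exp(-|g|_u-\sigma|g|).
\]
By (G1),
\begin{equation}\label{mult}
e_\sigma(g)\asymp e_\sigma(h)\,e_\sigma(h^{-1}g)\quad\text{if $ho$ is at bounded distance from $[o,go]$.}
\end{equation}

Along a geodesic, $Y(t)=\exp\int_0^tu$ solves the Jacobi equation, so $J=Y(t)\int_0^tY^{-2}$. Thus $J(x,y)\asymp\exp\int_x^yu$ when $d(x,y)\ge1$. The area element in polar coordinates at $o$ is $J\,\dd r\,\dd\vartheta$. By (G1), for any ball $B$ and any $E\subset\Gamma$, we obtain
\begin{equation}\label{polar}
\sum_{g\in E}e_\sigma(g)<\infty\iff\iint_{EB}\e^{-\sigma r}\,\dd r\,\dd\vartheta<\infty .
\end{equation}
In particular, $\sum_\Gamma e_\sigma<\infty$ for $\sigma>0$.

Let $\mathcal N$ be the set of $g\in\Gamma$ such that the open segment $(o,go)$ crosses no wall positively. It contains $\A$, $\Gamma_1$ and $\Gamma_2$.

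\begin{lem}\label{tail}
There is $\varepsilon\in(0,1)$ such that $\sum_{g\in\mathcal N}e_{-\varepsilon}(g)<\infty$.
\end{lem}

\begin{proof}
Let $B$ be a closed ball disjoint from $\Omega_i$. Then $\Gamma_iB$ lies in a shell $0<r_1\le d(\cdot,\Omega_i)\le r_2$. Along a ray from $o$ that has left $\Omega_i$, the function $y=\sinh\kappa d(\cdot,\Omega_i)$ increases and satisfies $y''\ge\kappa^2y$. So every ray spends a bounded time in the shell, and $\sum_{\Gamma_i}e_0<\infty$ by \eqref{polar}.

We now gain an exponential factor. Every point of $\Omega_i$ is within some distance $R_1$ of $\Gamma_io$. Let $g\in\Gamma_i$ satisfy $nT\le|g|<(n+1)T$. Cut the segment $[o,go]\subset\Omega_i$ at the distances $T,2T,\dots,nT$, and move each cut point to a nearby point of $\Gamma_io$. This writes $g=g_1\cdots g_{n+1}$, with $g_j\in\Gamma_i$ and $|g_j|\ge T-2R_1$ for $j\le n$. By (G1), $e_0(g)\le C^{n+1}\prod e_0(g_j)$, with $C$ independent of $T$. The total weight of these $g$ is therefore $\OO((Cq_T)^n)$, where $q_T$ is the sum of $e_0(h)$ over $h\in\Gamma_i$ with $|h|\ge T-2R_1$. Since $q_T\to0$, we can choose $T$ with $Cq_T\le1/2$. Then $\sum_{\Gamma_i}e_{-\varepsilon}<\infty$ for small $\varepsilon$.

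Finally, let $g\in\mathcal N$. If $(o,go)$ crosses no wall, then $g\in\Gamma_1\cup\Gamma_2$. Otherwise it crosses exactly one, a wall $hW$ with $h\in\Gamma_2$, and $h^{-1}g\in\Gamma_1$. We may choose $h$ so that $ho$ is within $\ell(c)$ of the crossing point. The lemma now follows from \eqref{mult}.
\end{proof}

\begin{lem}\label{mass}
Put $z_n(\sigma)=\sum_{w\in\A^n}e_\sigma(w)$. Then $z_n(0)\asymp1$, and $z_n(\sigma)\lesssim\e^{Cn|\sigma|}$ for $|\sigma|\le\varepsilon$.
\end{lem}

\begin{proof}
By Lemma \ref{code}(c) and \eqref{mult}, we have $z_{n+k}(\sigma)\asymp z_n(\sigma)z_k(\sigma)$, uniformly for $|\sigma|\le\varepsilon$. These numbers are finite by Lemma \ref{tail}. For $\sigma>0$ the sum $\sum_nz_n(\sigma)$ converges. This forces $z_n(\sigma)\le C$, since otherwise $z_{kn}(\sigma)$ would grow with $k$. Letting $\sigma\to0$ gives $z_n(0)\le C$. As $z_n(-\varepsilon)\le C^n$, H\"older's inequality gives the second claim.

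If some $z_n(0)$ were smaller than a suitable constant, $\sum_nz_n(0)$ would converge. So it remains to show that this sum diverges. Fix a letter $a$, and let $E$ be the set of $g$ such that $go$ is in the interior of $aH$. For $g\in E$, let $hW$ be the last wall crossed positively by $(o,go)$, with $ho$ within $\ell(c)$ of the crossing point. Then $h^{-1}g\in\mathcal N$. Also $hH\subset aH$, so the factorization $h=c^ka_1\cdots a_n$ has $c^ka_1\in a\Gamma_0\subset\A$. Hence $k=0$ and $h$ is a word. By \eqref{mult},
\[
\sum_Ee_0\lesssim\Big(\sum_nz_n(0)\Big)\Big(\sum_{\mathcal N}e_0\Big).
\]
The rays from $o$ that cross $aW$ form an open set and go arbitrarily deep into $aH$. So the left side is infinite, by \eqref{polar} with a ball $B$ such that $\Gamma B=\Xt$.
\end{proof}

\subsection{The transfer operator}
There is $\theta\in(0,1)$ such that, for all words $w,v'$ and all $v\in\A^n$ with $n\ge0$,
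\begin{equation}\label{four}
\big(|wvv'|_F-|vv'|_F\big)-\big(|wv|_F-|v|_F\big)=\OO(\theta^n).
\end{equation}
Indeed, the four terms are the integrals $\int_x^yF$ with $x\in\{w^{-1}o,o\}$ and $y\in\{vo,vv'o\}$. By Lemma \ref{code}(c), each segment $[x,y]$ passes within $R$ of both $o$ and $vo$. Let $p$ be the midpoint of $[o,vo]$. By (G2) and (G1), $\int_x^yF=\int_x^pF+\int_p^yF+\OO(\theta^n)$, and the main terms cancel.

On $\A^{\mathbf N}$, let two sequences be at distance $\theta^n$ if their longest common prefix has $n$ letters. We use the space of bounded Lipschitz functions, with the norm $\|f\|=\|f\|_\infty+\Lip f$. By \eqref{four}, the limit
\[
\tau_F(w,\omega)=\lim_{k\to\infty}\big(|w\omega_1\cdots\omega_k|_F-|\omega_1\cdots\omega_k|_F\big)
\]
exists, equals $|w|_F+\OO(1)$, and is Lipschitz in $\omega$ uniformly in $w$. It satisfies $\tau_F(vw,\omega)=\tau_F(v,w\omega)+\tau_F(w,\omega)$. At the periodic sequence $w^\infty$ it equals $\lim_k|w^k|_F/k$, which by (G1) is the integral of $F$ over the closed geodesic of $w$.

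For $|s|\le\varepsilon$, define
\[
p_{s,w}(\omega)=\chi(w)\,\e^{-\tau_u(w,\omega)-s\tau_1(w,\omega)},\qquad
\LL_sf(\omega)=\sum_{a\in\A}p_{s,a}(\omega)f(a\omega).
\]
Then $\LL_s^nf=\sum_{w\in\A^n}p_{s,w}\,f(w\,\cdot)$. We have $|p_{s,w}(\omega)|\asymp\|p_{s,w}\|\asymp e_{\re s}(w)$. So $\LL_s$ is a holomorphic family of bounded operators for $|s|<\varepsilon$, and
\begin{equation}\label{norms}
\sum_{w\in\A^n}\|p_{s,w}\|\lesssim z_n(\re s)\lesssim\e^{Cn|s|}.
\end{equation}

\begin{lem}\label{spectral}
If $\chi\ne1$, the spectral radius of $\LL_0$ is less than $1$. If $\chi=1$, then $1$ is a simple eigenvalue of $\LL_0$, and the rest of the spectrum lies in a disc of radius less than $1$.
\end{lem}

\begin{proof}
Let $\LL$ be the operator $\LL_0$ for the trivial character. The functions $\LL^n1$ are $\asymp1$ and uniformly Lipschitz. As $\A^{\mathbf N}$ is separable, a subsequence of their Ces\`aro means converges pointwise to a Lipschitz function $h\asymp1$. By dominated convergence, $\LL h=h$. The operator $Mf=h^{-1}\LL_0(hf)$ satisfies
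\[
M^nf=\sum_{w\in\A^n}\chi(w)\,q_w\,f(w\,\cdot),\qquad q_w=|p_{0,w}|\,h(w\,\cdot)/h .
\]
Each $q_w$ has positive infimum, and $\sum_{\A^n}q_w=1$. By \eqref{norms} there is $C_1\ge1$, independent of $n$, such that
\begin{equation}\label{DF}
\Lip(M^nf)\le\theta^n\Lip f+C_1\|f\|_\infty .
\end{equation}

Suppose that $\chi\ne1$, and choose letters $a,b$ with $|\chi(a)+\chi(b)|=2-2\eta<2$. Use the equivalent norm $\max(\|f\|_\infty,\Lip f/2C_1)$, and let $f$ lie in its unit ball. Fix $n$ large. By \eqref{DF}, $\Lip(M^nf)/2C_1\le3/4$. The words $w=a^n$ and $w'=a^{n-1}b$ satisfy
\[
|\chi(w)f(w\omega)+\chi(w')f(w'\omega)|\le2-2\eta+2C_1\theta^{n-1}\le2-\eta .
\]
Hence $\|M^nf\|_\infty\le1-q\eta$, where $q>0$ is a lower bound for $q_w$ and $q_{w'}$. So $M^n$ is a strict contraction.

Suppose that $\chi=1$. Then $M1=1$, and we work modulo constants. In \eqref{DF} we may replace $\|f\|_\infty$ by $\osc f$, the diameter of the range of $f$. Use the norm $\max(\osc f,\Lip f/2C_1)$ on the quotient, and let $f$ lie in its unit ball. With $a$ any letter and $q=\inf q_{a^n}$, we have $\osc(M^nf)\le1-q+2C_1\theta^nq$. So $M^n$ is a strict contraction of the quotient for large $n$.
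\end{proof}

By analytic perturbation theory \cite[Chapter VII]{Kato}, there is $\beta<1$ such that, uniformly for $s$ near $0$,
\begin{equation}\label{pert}
\LL_s^nf=\delta_\chi\,\mu(s)^n\nu_s(f)\,h_s+\OO(\beta^n\|f\|).
\end{equation}
When $\chi=1$, the eigenvalue $\mu(s)$, the eigenfunction $h_s$ and the functional $\nu_s$ are holomorphic in $s$, with $\mu(0)=1$ and $\nu_s(h_s)=1$. For $\re s\ge0$, Lemma \ref{code}(c) gives $z_n(\re s)\lesssim\e^{-nd_0\re s}$. So $|\mu(s)|\le\e^{-d_0\re s}$ by \eqref{norms}, and in particular $\mu'(0)\ne0$.

\begin{lem}\label{trace}
There is $\beta_1<1$ such that, uniformly for $s$ near $0$,
\[
Z_n(s):=\sum_{w\in\A^n}\chi(w)\,\e^{-\ell_u(w)-s\ell(w)}=\delta_\chi\,\mu(s)^n+\OO(\beta_1^n).
\]
\end{lem}

\begin{proof}
We have $Z_n(s)=\sum_wp_{s,w}(w^\infty)$. Put $k=\lfloor n/2\rfloor$, and for each $v\in\A^k$ fix a sequence $\omega_v$ beginning with $v$. If $w$ begins with $v$, then $w^\infty$ is within $\theta^k$ of $\omega_v$. By \eqref{norms} and \eqref{pert}, up to errors $\OO((\theta^k+\beta^{n-k})\e^{Cn|s|})$,
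\[
Z_n(s)\approx\sum_{v\in\A^k}(\LL_s^{n-k}p_{s,v})(\omega_v)\approx\delta_\chi\,\mu(s)^{n-k}\,\nu_s\Big(\sum_{v\in\A^k}h_s(\omega_v)\,p_{s,v}\Big).
\]
When $\chi=1$, we have $\|h_s(v\,\cdot)-h_s(\omega_v)\|\lesssim\theta^k$. So the last sum equals $\LL_s^kh_s=\mu(s)^kh_s$, up to $\OO(\theta^k\e^{Ck|s|})$ in norm. Since $|\mu(s)|\le\e^{C|s|}$, all errors are exponentially small in $n$ when $|s|$ is small.
\end{proof}

\subsection{Proof of Proposition \ref{pole}}
Every closed geodesic has a representative $g$ whose axis is at bounded distance from $o$, and then $\e^{-\ell_u-\sigma\ell}\asymp e_\sigma(g)$ by (G1). Therefore
\begin{equation}\label{conv}
\sum_{\gamma\in\mathcal G}\e^{-\ell_u(\gamma)-\sigma\ell(\gamma)}<\infty\qquad(\sigma>0),
\end{equation}
which gives the absolute convergence.

For small $s$ with $\re s>0$, Lemmas \ref{code}(b) and \ref{trace} give
\[
\sum_{\gamma\text{ crossing the cut}}\frac{\ell^\sharp(\gamma)}{\ell(\gamma)}\,\chi(\gamma)\,\e^{-\ell_u(\gamma)-s\ell(\gamma)}=\sum_{n\ge1}\frac{Z_n(s)}n=-\delta_\chi\log(1-\mu(s))+G_0(s),
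\]
with $G_0$ holomorphic near $0$. A geodesic that does not cross the cut has a representative $g$ as above in $\Gamma_1\cup\Gamma_2$. By Lemma \ref{tail}, adding these geodesics changes the sum by a function holomorphic near $0$. We differentiate and use that $1-\mu(s)$ has a simple zero at $0$. This shows that
\[
\sum_{\gamma\in\mathcal G}\chi(\gamma)\,\ell^\sharp(\gamma)\,\e^{-\ell_u(\gamma)-s\ell(\gamma)}-\frac{\delta_\chi}s
\]
is holomorphic near $0$.

It remains to delete the nonprimitive terms and to replace $\e^{-\ell_u}$ by $|I-P_\gamma|^{-1}$. By \eqref{det}, both changes are dominated by a multiple of $\sum_{\mathcal P}\ell\,\e^{-2\ell_u+2|s|\ell}$. Since $\ell_u\ge\kappa\ell$, this converges for $|s|\le\kappa/4$ by \eqref{conv}. \qed

\subsection{Proof of Theorem \ref{sumrule}}
Fourier inversion for $\e^t\varphi(t)$ gives a Schwartz function $b$ with $\varphi(t)=\int b(\xi)\e^{-(1+\ii\xi)t}\,\dd\xi$. Then
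\[
\int b(\xi)\,\dd\xi=\varphi(0)=0,\qquad\int\frac{b(\xi)}{1+\ii\xi}\,\dd\xi=\int_0^\infty\varphi(t)\,\dd t .
\]
Put $G(s)=D_\chi(s)-\delta_\chi/s$ and $s_\xi=(1+\ii\xi)/L$. The sum in the theorem equals
\[
\int b(\xi)D_\chi(s_\xi)\,\dd\xi=\delta_\chi L\int_0^\infty\varphi(t)\,\dd t+\int b(\xi)\big(G(s_\xi)-G(0)\big)\,\dd\xi .
\]
If $s_\xi$ lies in a small fixed disc around $0$, then $G(s_\xi)-G(0)=\OO(|s_\xi|)$. Outside that disc, $|D_\chi(s_\xi)|\le D_1(1/L)\lesssim L$, so $G(s_\xi)-G(0)=\OO(L|s_\xi|^2)$. In both cases the difference is $\OO((1+\xi^2)/L)$, and the theorem follows. \qed

\section{The ensemble variance at high energy}\label{s:end}

\subsection{The variance as a cosine transform}
Define a positive measure on $[0,1]$ by
\[
m_L=\frac2{L^2}\sum_{\gamma\in\mathcal P}\big(1+\re\rho(\gamma^2)\big)\frac{\ell(\gamma)^2\,\hpsi(\ell(\gamma)/L)^2}{|I-P_\gamma|}\;\boldsymbol\delta_{\ell(\gamma)/L},
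\]
where $\boldsymbol\delta_t$ is the Dirac mass at $t$. Apply Theorem \ref{sumrule} with $\chi=1$ and $\chi=\rho^2$ to $t\hpsi(t)^2$ times a smooth real function. As $L\to\infty$, this gives
\begin{equation}\label{weak}
m_L\to m\ \text{ weakly},\qquad m_L([0,1])=\Sigma_*^2+\OO(L^{-2}).
\end{equation}

\begin{prop}\label{cosine}
There is $c_0>0$, depending only on $X$, such that for $1\le L\le c_0\log\lambda$,
\[
\Sigma^2(\lambda,L)=\int\big(1+\cos(2\lambda Lt)\big)\,\dd m_L(t)+\OO(L^{-2}).
\]
\end{prop}

\begin{proof}
Insert Proposition \ref{orbit} in \eqref{limit}. There are $\OO(\e^{CL})$ nonzero terms, and $\mathcal V(k,k')\le kk'$. So the remainders contribute $\OO(\lambda^{-1/10}\e^{CL})$, which is $\OO(L^{-2})$ if $c_0=1/(20C)$. The main terms with $k=k'=1$ give the stated integral. By \eqref{det}, the others are bounded by a multiple of
\[
\frac1{L^2}\sum_{\gamma\in\mathcal P}\ell(\gamma)^2\sum_{k+k'\ge3}kk'\,\e^{-(k+k')\ell_u(\gamma)/2}\lesssim\frac1{L^2}\sum_{\gamma\in\mathcal P}\ell(\gamma)^2\,\e^{-3\ell_u(\gamma)/2}.
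\]
The last series converges by \eqref{conv}, since $\ell_u\ge\kappa\ell$.
\end{proof}

\subsection{Convergence on average}
Let $L=L(\lambda)$. For $\mu\ge\lambda$, Proposition \ref{cosine} and \eqref{weak} give
\[
\Sigma^2(\mu,L)-\Sigma_*^2=\re\int\e^{2\ii\mu Lt}\,\dd m_L(t)+\OO(L^{-2}).
\]
Expanding the square, we find
\[
\frac1\Lambda\int_\lambda^{\lambda+\Lambda}\Big|\int\e^{2\ii\mu Lt}\,\dd m_L(t)\Big|^2\dd\mu\le\iint\min\Big(1,\frac1{\Lambda L|t-t'|}\Big)\,\dd m_L(t)\,\dd m_L(t').
\]
Since $\Lambda L\to\infty$ and $m_L\to m$, the upper limit of the right side is at most $\iint\min(1,(A|t-t'|)^{-1})\,\dd m\,\dd m$, for every $A>0$. This tends to $0$ as $A\to\infty$, because $m$ has no atoms. This proves (iv), and (iii) follows by the Cauchy--Schwarz inequality.

\subsection{Oscillations of the variance}
The bounds in (ii) follow from Proposition \ref{cosine} and \eqref{weak}.

If $\psi\ne0$, then $\int\cos(2\tau t)\,\dd m(t)<0$ for some $\tau$. Otherwise the function $|t|\hpsi(t)^2$ would have a nonnegative Fourier transform, so it would be largest at $t=0$, where it vanishes. Thus $\Sigma_-^2<\Sigma_*^2$. By the Riemann--Lebesgue lemma, the infimum defining $\Sigma_-^2$ is attained at some $\tau_0$.

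As in \cite{JPT,Moy}, we now align the phases. Take $L=j\in\mathbf N$. By Dirichlet's theorem, there are arbitrarily large $\lambda_j$ with $|\e^{2\ii\lambda_j\ell(\gamma)}-1|\le1/j$ for all $\gamma\in\mathcal P$ of length at most $j$. Choose $\lambda_j\ge\e^{j/c_0}+|\tau_0|$. For $\tau\in\{0,\tau_0\}$, Proposition \ref{cosine} and \eqref{weak} give
\[
\Sigma^2(\lambda_j+\tau/j,\,j)\longrightarrow\int(1+\cos2\tau t)\,\dd m(t).
\]
The two limits are $2\Sigma_*^2$ and $\Sigma_-^2$.

By Kronecker's theorem, the parity condition is equivalent to the following property: for every $j$, there are arbitrarily large $\lambda_j'$ with $|\e^{2\ii\lambda_j'\ell(\gamma)}+1|\le1/j$ for all $\gamma\in\mathcal P$ of length at most $j$. In that case $\Sigma^2(\lambda_j',j)\to0$, provided we take $\lambda'_j\ge\e^{j/c_0}$.

Finally, choose inductively an increasing sequence $T_j\ge\e^{j/c_0}$ such that $[T_j,T_{j+1})$ contains the energies selected for $L=j$. Put $L(\lambda)=j$ on this interval. The integral in Proposition \ref{cosine} is continuous in $\lambda$ there, so all intermediate values are limit points too. This completes the proof of Theorem \ref{main}. \qed

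\begin{rem}[The limit point $0$]\label{gap}
In \S6.4 of the arXiv version of \cite{Moy}, the limit point $0$ is obtained by choosing $\lambda$ with $|\cos\lambda\ell(\gamma)|\le1/L$ for all the geodesics of length at most $L$ in the sum. The tool cited there is Dirichlet's theorem, which only brings phases close to $1$. As we saw above, such $\lambda$ exist for arbitrarily large $L$ exactly when the parity condition holds.

The condition can fail. Fenchel--Nielsen coordinates give a hyperbolic surface with simple closed geodesics of lengths $\ell$ and $2\ell$, and then $\cos\lambda\ell$ and $\cos2\lambda\ell=2\cos^2\lambda\ell-1$ cannot both be small. This example refutes the choice of $\lambda$, but not the conclusion drawn from it. If $L$ is not required to tend to infinity, that conclusion is trivial, since $\Sigma^2(\lambda,L)=0$ for $L<\ell_0$.

The condition does hold on a residual set of smooth negatively curved metrics. A nontrivial integer relation between the lengths of distinct unoriented primitive geodesics defines a closed set of metrics. This set has empty interior, because a small conformal perturbation supported near a point of just one of these geodesics changes only its length. There are countably many relations, so Baire's theorem applies.
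\end{rem}

\end{document}
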